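# COUNTING PLANE CURVES IN ANY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The general member of a Severi variety
3. Hyperplane sections: the cycle
4. Hyperplane sections: branches and multiplicities
5. Geometry in codimension one, and irreducibility

References

## 1. Introduction

The subject of this paper is the generalized Severi varieties of Caporaso and Harris over an arbitrary algebraically closed field. We find their degrees, describe their hyperplane sections branch by branch, and prove that those parametrizing irreducible curves are irreducible. The characteristic may divide the orders of contact, and the assigned points of contact need not be general.

Over $\mathbb C$, the degrees and hyperplane sections were determined in [CH], after earlier work of Ran [R]. Vakil [V] extended the results to other rational surfaces, and Gathmann and Markwig [GM] gave a tropical proof of the recursion. Irreducibility over $\mathbb C$ is due to Harris [H] without tangency conditions, and to Zahariuc [Z] when the assigned points are general.

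In positive characteristic, Tyomkin [T] proved the expected dimension bound on toric surfaces. He also found maximal families of plane curves, with tangency conditions along a triangle, whose general member is not nodal. Christ, He and Tyomkin proved irreducibility and generic nodality for the classical Severi varieties in every characteristic [CHT1], and then for a class of toric surfaces [CHT2, CHT3]. Certain tangencies are allowed in [CHT2]. To our knowledge, the theorems of [CH] and [Z] have not been extended to arbitrary characteristic. Those of [CH] are false there as stated: in characteristic 2, the conics tangent to a line form a hyperplane.

Our method is reduction from characteristic zero, with the theorems of [CH] and [Z] as input. To control the reduction we apply Tyomkin's bound to triangles having a vertex at a singular point of the curve. We also give a description of deformations of tacnodes that is valid in every characteristic. Irreducibility requires, in addition, a uniform bound on the cusps that occur in codimension one.

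**1.1. Notation.** Let $k$ be algebraically closed of characteristic $p\ge0$. For an integer $m\geq 1$, let $w(m)$ be the largest power of $p$ dividing $m$, and put $m^\flat=m/w(m)$. If $p=0$, then $w(m)=1$.

For sequences of nonnegative integers with finite support we use the notation of [CH]:
$$|\alpha|=\sum\alpha_i,\qquad I\alpha=\sum i\alpha_i,\qquad I^\alpha=\prod i^{\alpha_i},\qquad \binom{\alpha}{\alpha'}=\prod\binom{\alpha_i}{\alpha_i'}.$$
The $i$-th unit sequence is $e_i$. The least common multiple of the $i$ with $\alpha_i\ne0$ is $\operatorname{lcm}\alpha$, with $\operatorname{lcm}0=1$. The genus of a reduced curve with normalization $C$ is $1-\chi(\mathcal O_C)$.

Fix a line $L\subset\mathbb P^2$, sequences with $I\alpha+I\beta=d$, and **any** collection $\Omega=\{o_{i,j}\}_{1\le j\le\alpha_i}$ of distinct points of $L$. Put $g=\binom{d-1}2-\delta$. Consider the reduced curves of degree $d$ and genus $g$, not containing $L$, whose normalization $f:C\to\mathbb P^2$ satisfies
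$$f^*L=\sum_{j\le\alpha_i}i\,q_{i,j}+\sum_{j\le\beta_i}i\,r_{i,j},\qquad f(q_{i,j})=o_{i,j}$$
for some points $q_{i,j},r_{i,j}\in C$. Let $V^{d,\delta}(\alpha,\beta)(\Omega)$ be the closure of this locus in $\mathbb P^N=|\mathcal O(d)|$, with its reduced structure. We write $N_p^{d,\delta}(\alpha,\beta)$ for its degree, and $N^{d,\delta}(\alpha,\beta)$ for the degree over $\mathbb C$ with $\Omega$ general.

Finally, $o$ denotes any point of $L\setminus\Omega$, and $H_o$ the hyperplane of curves through $o$. Curves of degree $d-1$ are placed in $\mathbb P^N$ by adding $L$.

**1.2. The formula for the degrees.**

**Theorem 1.1.** *For every $k$ and every $\Omega$,*
$$N_p^{d,\delta}(\alpha,\beta)=\frac{N^{d,\delta}(\alpha,\beta)}{w(I^\beta)}.$$
*These degrees satisfy*
$$N_p^{d,\delta}(\alpha,\beta)=\sum_{i:\,\beta_i>0}i^\flat\,N_p^{d,\delta}(\alpha+e_i,\beta-e_i)+\sum I^{\beta'-\beta}\,w(I^{\beta'-\beta})\binom\alpha{\alpha'}\binom{\beta'}\beta N_p^{d-1,\delta'}(\alpha',\beta'),$$
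*where the last sum runs over*
$$\alpha'\le\alpha,\quad \beta'\ge\beta,\quad I\alpha'+I\beta'=d-1,\quad \delta'\geq0,\quad \delta-\delta'+|\beta'-\beta|=d-1.\tag{1}$$

Thus the degree drops only when an *unassigned* contact has order divisible by $p$. For example, the nodal cubics having $L$ as a flex tangent form a variety of degree 21 if $p\ne3$, and of degree 7 if $p=3$.

The geometry behind a number can change even when the number does not. For nodal cubics through three points of $L$, the recursion reads
$$N_p^{3,1}(3e_1,0)=N_p^{2,1}(0,2e_1)+3N_p^{2,0}(e_1,e_1)+2w(2)N_p^{2,0}(0,e_2)=3+3+4.$$
The last term is $2\cdot2$ if $p\neq2$, and $4\cdot1$ if $p=2$.

**1.3. The main results.** The recursion comes from an equality of cycles.

**Theorem 1.2.** *The intersection of $V=V^{d,\delta}(\alpha,\beta)(\Omega)$ with $H_o$ is proper, and*
$$V\cdot H_o=\sum_{i:\,\beta_i>0}i^\flat\,V^{d,\delta}(\alpha+e_i,\beta-e_i)(\Omega\cup\{o\})+\sum I^{\beta'-\beta}\,w(I^{\beta'-\beta})\binom{\beta'}{\beta}V^{d-1,\delta'}(\alpha',\beta')(\Omega').$$
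*In the first sum $o$ is assigned the order $i$. The second runs over (1) and over the subcollections $\Omega'\subset\Omega$ of type $\alpha'$.*

**Theorem 1.3.** *Let $V$ be as above.*

*a. At a general point of $V^{d,\delta}(\alpha+e_i,\beta-e_i)(\Omega\cup\{o\})$, the variety $V$ is smooth and meets $H_o$ with multiplicity $i^\flat$.*

*b. Put $\gamma=\beta'-\beta$. At a general point of $V^{d-1,\delta'}(\alpha',\beta')(\Omega')$, the variety $V$ has exactly*
$$\binom{\beta'}\beta\left(\frac{I^\gamma}{\operatorname{lcm}\gamma}\right)^{\flat}$$
*formal branches. Each meets $H_o$ with multiplicity $(\operatorname{lcm}\gamma)^\flat\, w(I^\gamma)^2$.*

For $k=\mathbb C$ and general $\Omega$ and $o$, these are Theorems 1.1–1.3 of [CH]. To see the difference, take $\beta=0$ and $\gamma=2e_2$. There are two branches of multiplicity 2 if $p\ne2$, and one branch of multiplicity 16 if $p=2$.

**1.4. Irreducible curves.** Let $V_{d,\delta}(\alpha,\beta)(\Omega)$ be the union of the components of $V^{d,\delta}(\alpha,\beta)(\Omega)$ whose general member is irreducible.

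**Theorem 1.4.** *For every $k$, every $\alpha,\beta$ and every $\Omega$, the variety $V_{d,\delta}(\alpha,\beta)(\Omega)$ is irreducible or empty.*

This extends the irreducibility theorems of both [Z] and [CHT1]. The proof does not use the latter.

## 2. The general member of a Severi variety

**2.1. Statement and conventions.**

**Proposition 2.1.** *Every component of $V^{d,\delta}(\alpha,\beta)(\Omega)$ has dimension $n=2d+g-1+|\beta|$. Its general member is nodal, is smooth along $L$, and meets $L$ in $|\alpha|+|\beta|$ distinct points. The unassigned points move independently.*

Our statements are unaffected by enlarging $k$, so we assume that $k$ is uncountable. A *small field* is a countable algebraically closed subfield over which $L$ is defined. If $k_0$ is small, $\dim(X/k_0)$ denotes the transcendence degree over $k_0$ of the field of definition of an object $X$. By a general point of a variety we mean a $k$-point that is generic, in some component, over a small field of definition of all the data.

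**2.2. Dimension counts.** The next lemma is a form of the dimension theorem of [T]. Several branches may pass through one point in our applications, so we include a proof. It combines Tyomkin's tropicalization with the tropical Menelaus relation (cf. [M]).

**Lemma 2.2.** *Let $L,\ell_1,\ell_2$ be nonconcurrent lines defined over a small field $k_0$. Let $X$ be an integral curve of genus $g$, different from these lines, with $X\cap L\subset L(k_0)$. If its normalization has $b$ points over $\ell_1\cup\ell_2$, then $\dim(X/k_0)\le g-1+b$.*

*Proof.* Put $D=\dim(X/k_0)$, and choose points $P_1,\dots,P_D$ of $X$ that are independent and generic over $k_0(X)$. Their $2D$ coordinates, in the torus complementary to the three lines, are algebraically independent over $k_0$. Indeed, if this holds for the first $j<D$ points, then $X$ has dimension $D-j>0$ over their field of definition. So its generic point $P_{j+1}$ lies on no curve defined over that field.

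Choose a real valuation, trivial on $k_0$, for which these coordinates have $\mathbb Q$-linearly independent values. Semistable reduction of the normalization gives a connected graph of first Betti number at most $g$, with one leg for each point over the triangle. It comes with a balanced piecewise linear map $h$ to $\mathbb R^2$, with integral slopes $v_E$, whose image contains each $\operatorname{val}P_j$.

The moment $\det(v_E,h)$ is constant on each oriented edge or leg $E$. By balancing, the moments form a flow on the graph. On a leg belonging to a point of $L\setminus(\ell_1\cup\ell_2)$, the moment is a multiple of the valuation of an element of $k_0^\times$, hence zero. So the values of the flow span a $\mathbb Q$-vector space of dimension at most $g+b-1$.

Each $\operatorname{val}P_j$ lies on a closed edge or leg $E_j$ of nonzero slope. The $D$ moments $\det(v_{E_j},\operatorname{val}P_j)$ are linearly independent, which proves the bound. ∎

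For an integral curve $X\ne L$ of degree $d$ and genus $g$ with $X\cap L\subset L(k_0)$, define the *defect*
$$c(X/k_0)=2d+g-1-\dim(X/k_0).$$

**Lemma 2.3.** *The defect $c=c(X/k_0)$ is nonnegative.*

*a. If $c=0$, every branch of $X$ is smooth, and $X\setminus L$ is nodal. Away from $L$, the curve $X$ contains no $k_0$-point. If $d>1$, it is not tangent there to any reduced curve defined over $k_0$.*

*b. If $c\le1$, each singular branch away from $L$ is an ordinary cusp. If there is a singular branch at a point of $L$, then there is none at any other point of the plane.*

*Proof.* Let $\ell_1,\ell_2$ be lines with $\dim((\ell_1,\ell_2)/k_0)\le a$. Lemma 2.2, applied over their field of definition, gives $c\ge2d-b-a$. Taking lines defined over $k_0$ gives $c\ge0$.

In the table, $P$ is a point off $L$ and $s,s'$ are distinct points of $L$. A line required only to contain one point is drawn through a suitable auxiliary $k_0$-point.

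| Feature of $X$ | Choice of lines | $a$ | $b\le$ | $c\ge$ |
|---|---|---|---|---|
| contains a $k_0$-point $P$ | both through $P$ | 0 | $2d-1$ | 1 |
| tangent at $P$ to a $k_0$-curve, $d>1$ | the tangent, and a line through $P$ | 1 | $2d-2$ | 1 |
| multiplicity $\mu$ and $\nu$ branches at $P$ | both through $P$ | 2 | $2d-2\mu+\nu$ | $2\mu-\nu-2$ |
| double point $P$ with $\nu$ branches, and a line $\ell$ with $(X\cdot\ell)_P\ge4$ | $\ell$, and a line through $P$ | 3 | $2d-6+\nu$ | $3-\nu$ |
| singular branch at $s$ | one through $s$ | 0 | $2d-1$ | 1 |
| singular branches at $s,s'$ | one through each | 0 | $2d-2$ | 2 |
| singular branches at $s,P$ | $\overline{sP}$, and a line through $P$ | 2 | $2d-4$ | 2 |

The first five rows give (a). A singular branch at $P$ forces $\mu\ge\nu+1$. So if $c\le1$, the third row gives $\mu=2$, and the fourth shows that the tangent line has intersection multiplicity exactly 3. With the last two rows this proves (b). ∎

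**2.3. Proof of Proposition 2.1.** The space of degree $d$ maps from smooth genus $g$ curves with $|\alpha|+|\beta|$ marked points has dimension at least $3d+g-1+|\alpha|+|\beta|$ everywhere. The contact conditions are locally $d+|\alpha|$ equations. On the open set of maps birational onto their image, passing to the image is quasi-finite. So every component of $V$ has dimension at least $n$.

Let $X=\bigcup X_i$ be a member general over $k_0$, and let $k_1$ be the algebraic closure of the field generated over $k_0$ by the points of $X\cap L$. By Lemma 2.3,
$$n\le\dim(X/k_0)\le\operatorname{trdeg}(k_1/k_0)+\sum\dim(X_i/k_1)\le|\beta|+2d+g-1=n.$$
Hence the unassigned points are algebraically independent, and $X$ has one branch at each of $|\alpha|+|\beta|$ distinct points of $L$. Moreover, each $X_i$ has defect zero even over the field generated by $k_1$ and the other components.

Lemma 2.3(a) now shows that each $X_i$ is nodal and smooth along $L$, avoids the singular points of the union of the others, and meets them transversally. For a pair of distinct lines, transversality is automatic. ∎

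**2.4. Restriction to $L$.** Let $\mathcal U\subset\mathbb P^N$ be the locus of nodal curves with exactly $\delta$ nodes, none on $L$, that do not contain $L$. Let $\sigma:\mathcal U\to|\mathcal O_L(d)|$ be the restriction map. Let $\Phi$ be the image of
$$\phi:L^{|\beta|}\to|\mathcal O_L(d)|,\qquad (s_{i,j})\mapsto\sum i\,o_{i,j}+\sum i\,s_{i,j}.$$

**Lemma 2.4.** *a. The map $\sigma$ is smooth, over any base ring.*

*b. The map $\phi$ has degree $w(I^\beta)\prod\beta_i!$ onto $\Phi$. At a divisor with $|\alpha|+|\beta|$ distinct points, $\Phi$ is smooth, with étale local coordinates $x(s_{i,j})^{w(i)}$, where $x$ is a coordinate on $L$.*

*Proof.* Part (a) is proved as in [CH, Lemma 4.6]. Let $C$ be the normalization of a nodal curve of degree $d$, and $H$ the pullback of a line. Since $H^1(\omega_C(jH))=0$ for $j\ge1$, the nodes impose independent conditions on forms of degree at least $d-2$. Locally $\mathcal U$ has one equation for each node, whose differential is evaluation at that node. These differentials are therefore independent on the forms divisible by the equation of $L$.

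For (b), separate the points of the divisor étale locally. We have $(x-c)^i=(x^{w(i)}-c^{w(i)})^{i^\flat}$, and the coefficient of $x^{i-w(i)}$ in this polynomial is $-i^\flat c^{w(i)}$. So $c\mapsto(x-c)^i$ is the map $c\mapsto c^{w(i)}$ followed by an immersion. ∎

Near a point of $\mathcal U$ we have $V=\sigma^{-1}(\Phi)$, by Proposition 2.1.

## 3. Hyperplane sections: the cycle

**3.1. Limits of one-parameter families.** We need a version of the genus count of [CH, §3] that records every loss of dimension and allows inseparable maps.

Let $A$ be a complete discrete valuation ring with residue field $k$, of equal or mixed characteristic. Let $X_\eta$ be a geometrically reduced curve of degree $d$ and genus $g$ over its fraction field, not containing $L$. Write its limit as
$$X_0=lL+X,\qquad L\not\subset X.$$
After a finite extension of $A$, the normalization of $X_\eta$ is smooth, its points over $L$ (the *contact points*) are rational, and it extends to a stable map $f:\mathcal C\to\mathbb P^2$ (see [AO]). The source may be disconnected. Let $Z\subset L$ be the set of limits of the contact points. Call the points of $(X\cap L)\setminus Z$ *new*, and let $e$ be their number.

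In the special fibre $C_0$, let $\Lambda$ be the normalization of the union of the components mapping onto $L$. Let $Y$ be the normalization of the union of the other noncontracted components. A *joint* is a connected component $J$ of the union of the nodes and contracted components of $C_0$. If $\nu_J$ branches of $Y\sqcup\Lambda$ are attached to $J$, put
$$\Delta_J=p_a(J)-1+\nu_J,\qquad\Delta=\sum_J\Delta_J,$$
where a point has $p_a=0$. By stability $\Delta_J\ge1$, with equality only for a node or a tail of genus one. Also
$$g-1=-\chi(\mathcal O_Y)-\chi(\mathcal O_\Lambda)+\Delta.\tag{2}$$
Put $\mu=0$ if $X$ is reduced, $\mu=2$ if some component of $Y$ is not birational onto its image, and $\mu=1$ otherwise.

**Lemma 3.1.** *a. Consider a joint, or a point of $C_0$ outside the joints, that lies over $L$ and carries no branch of $\Lambda$. It is a limit of contact points, whose orders add up to the total order of contact of its branches with $L$. In particular, over each new point there is a joint carrying branches of both $Y$ and $\Lambda$, and $\Delta\ge e$.*

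*b. If there is only one joint and it is a tail of genus one, its branch is singular.*

*c. Let $k_0$ be small, let $k_1$ be the algebraic closure of $k_0(X\cap L)$, and put $\zeta=\dim((Z\cap X)/k_0)$. If $X_i$ are the components of $X_{\rm red}$, then*
$$2d+g-1+\zeta-\dim(X_0/k_0)\ \ge\ \bigl(2l-\chi(\mathcal O_\Lambda)\bigr)+(\Delta-e)+\mu+\sum_i c(X_i/k_1).\tag{3}$$
*All four terms on the right are nonnegative, and the first is at least $l$.*

*Proof.* The Stein factorization of $\mathcal C\to\mathbb P^2_A$ gives a normal surface, flat over $A$, with reduced special fibre, in which each joint has become a point. Away from $\Lambda$, the pullback of $L$ is a relative Cartier divisor on this surface. This proves (a). In (b), constancy of the arithmetic genus shows that the image of the joint is a unibranch point with $\delta$-invariant one. The map from $Y$ factors through it.

For (c), let $X_i$ have degree $d_i$ and genus $g_i$. Then
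$$\dim(X_0/k_0)\le\zeta+e+\sum\bigl(2d_i+g_i-1-c(X_i/k_1)\bigr).$$
A component $Y'$ of $Y$ dominating $X_i$ has genus at least $g_i$, whether or not it is separable over $X_i$. So $2\deg f|_{Y'}+g(Y')-1$ is at least $2d_i+g_i-1\ge1$, and exceeds it by at least 2 if $Y'\to X_i$ is not birational. Hence
$$\sum(2d_i+g_i-1)\le2(d-l)-\chi(\mathcal O_Y)-\mu.$$
Substituting (2) gives (3). Finally, $\Lambda$ has at most $l$ components, so $\chi(\mathcal O_\Lambda)\le l$. ∎

When $\Delta=e$, part (a) shows that the joints are nodes between $Y$ and $\Lambda$, one over each new point.

**3.2. Reduction of a Severi variety.** Let $R$ be the ring of Witt vectors of $k$ if $p>0$, and $k[[\pi]]$ if $p=0$. Let $K$ be its fraction field. Take $L$ to be a coordinate line, and lift $\Omega$ and $o$ to points of $L(R)$ whose coordinates are algebraically independent over $\mathbb Q$. By the Lefschetz principle, results over $\mathbb C$ for general points then apply over $\overline K$. Let $\mathcal V\subset\mathbb P^N_R$ be the closure of the Severi variety $V_K$.

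**Proposition 3.2.** *The special fibre of $\mathcal V$ is, as a cycle, $w(I^\beta)\,V$.*

*Proof.* The special fibre has pure dimension $n$. Let $\Omega$ be defined over the small field $k_0$. Each component of the fibre contains a dense set of points $X_0$ with $\dim(X_0/k_0)\ge n$. Such a point is the limit of a curve $X_\eta$ with the prescribed genus and contacts, over a finite extension of $R$.

Since $\zeta\le|\beta|$, all terms on the right of (3) vanish. Thus $l=0$, hence $e=0$, and $\Delta=\mu=0$. So $C_0$ is the normalization of the reduced curve $X_0$, the contact conditions pass to the limit, and $X_0\in V$.

Near a general point of $V$ we have $\mathcal V=\sigma^{-1}(\Phi_R)$, where $\Phi_R$ is the closure of $\Phi_K$. Specialization commutes with $\phi_*$, so by Lemma 2.4(b) the special fibre of $\Phi_R$ is the cycle $w(I^\beta)\Phi$. Pulling back by the smooth map $\sigma$ gives the multiplicity. ∎

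**3.3. Proofs of Theorems 1.1 and 1.2.** The first formula of Theorem 1.1 follows from Proposition 3.2. Theorems 1.2 and 1.3 of [CH] state that, in characteristic zero and for general points,
$$V_K\cdot H_o=\sum i\,V_K^{d,\delta}(\alpha+e_i,\beta-e_i)(\Omega\cup\{o\})+\sum I^{\beta'-\beta}\binom{\beta'}\beta V_K^{d-1,\delta'}(\alpha',\beta')(\Omega').$$
By Proposition 2.1, $H_o$ contains no component of $V$. So this equality of cycles specializes [F, §§2.4, 20.3]. By Proposition 3.2, the left side acquires the factor $w(I^\beta)$. The terms on the right acquire the factors $w(I^\beta)/w(i)$ and $w(I^{\beta'})$. Dividing by $w(I^\beta)$ gives Theorem 1.2, and taking degrees gives the recursion. ∎

*Remark.* The degree is also the number of distinct curves of $V$ through $n$ general points. If the general member $X$ is integral, then $T_XV\subset H^0(\mathcal O_X(d))$ is mapped isomorphically by evaluation at $n$ general points of $X$, so the point conditions are transverse. For reducible $X$ the same argument applies to each component.

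## 4. Hyperplane sections: branches and multiplicities

The local analysis of [CH] rests on a homogeneity property of the deformation space of a tacnode, established in characteristic zero. We work instead with parametrizations of the nearby curves. This leads to equations $\varepsilon^m=tu$ of the kind familiar from relative stable maps [L]. When $p\mid m$, the unit $u$ cannot be absorbed into $\varepsilon$, and the main point is to show that these units are independent coordinates.

We use affine coordinates $(x,y)$ with $L=\{y=0\}$. They are chosen so that all relevant points are finite and $x$ is a local coordinate on each relevant smooth branch.

**4.1. Parametrizing a tacnode.** Let $(A,\mathfrak m)$ be a complete noetherian local ring with residue field $k$. Several maps below are given, coefficient by coefficient, by universal formulas involving parameters in $\mathfrak m$, and have an inverse of the same kind when the parameters are zero. Such a map is bijective for all values of the parameters, as one sees by solving modulo $\mathfrak m,\mathfrak m^2,\dots$ in turn. We refer to this as *successive approximation*.

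For $\varepsilon\in\mathfrak m$, put $O_\varepsilon=A[[z,z']]/(zz'-\varepsilon)$. Each element has a unique expansion $\sum_{i\ge0}u_iz^i+\sum_{i>0}u_{-i}z'^{\,i}$. The ring is free of rank two over $A[[\xi]]$, where $\xi=z+z'$, and we write Tr and Nm for the trace and norm. Given $m\geq1$, decompose $a\in A[[\xi]]$ as $a^-+\xi^ma^+$ with $\deg a^-<m$.

**Lemma 4.1.** *a. Suppose that $x\in O_\varepsilon$ reduces, up to a constant, to a coordinate on both branches. Then $z,z',\varepsilon$ can be rechosen so that $x=c+z+z'$ with $c\in A$.*

*b. The map*
$$U\mapsto\Bigl((\operatorname{Tr}z^mU)^+,\ \operatorname{Nm}U/(\operatorname{Nm}U)(0)\Bigr)$$
*is a bijection from $O_\varepsilon^\times$ onto $A[[\xi]]^\times\times(1+\xi A[[\xi]])$.*

*Proof.* By successive approximation it suffices to treat $\varepsilon=0$. An element of $O_0$ is a pair of series with the same constant term.

In (a) we solve $x=c+\lambda z+\kappa\lambda^{-1}z'$ for $c\in A$, $\kappa\in A^\times$ and $\lambda\in O_\varepsilon^\times$. If $\varepsilon=0$ and $x=c+zu_1(z)+z'u_2(z')$, the unique solution is $\kappa=u_1(0)u_2(0)$ and $\lambda=(u_1,\kappa/u_2)$.

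In (b) the map for $\varepsilon=0$ is $(U_1,U_2)\mapsto(U_1,\,U_1U_2/U_1(0)^2)$, which is visibly invertible. ∎

**Lemma 4.2.** *In the setting of 3.1, consider a node over a new point. Suppose it joins a smooth branch of $X$, with contact of order $m$, to a component mapped isomorphically onto $L$. Then the completed local ring of $\mathcal C$ there is $O_\varepsilon$ with $\varepsilon\ne0$, and*
$$x=c+z+z',\qquad y=z^mU,\qquad U\in O_\varepsilon^\times.$$

*Proof.* Apply Lemma 4.1(a), with $z$ the coordinate on $Y$. The divisors of $y$ and $z$ are both supported on the branch of $\Lambda$. On $Y$ these functions vanish to orders $m$ and 1. So $y$ and $z^m$ have the same divisor on the normal surface $\operatorname{Spec}O_\varepsilon$. ∎

**4.2. Several tacnodes.**

**Lemma 4.3.** *Let $u_1,\dots,u_e$ be units of a power series ring $k[[v]]$, and let $m_1,\dots,m_e$ be positive integers. Put $\lambda=\operatorname{lcm}(m_j^\flat)$. The subscheme*
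$$\varepsilon_j^{m_j}=t\,u_j\qquad(1\le j\le e)$$
*of $\operatorname{Spec}k[[v,t,\varepsilon]]$ has $\prod m_j^\flat/\lambda$ irreducible components. On each, taken with its reduced structure, $t$ vanishes along $\{t=\varepsilon=0\}$ with multiplicity at most $\lambda\prod w(m_j)$.*

*Proof.* Choose $m_j^\flat$-th roots $\tilde u_j\in k[[v]]$ of the $u_j$. The curve $B=\{\eta_j^{m_j^\flat}=t\ \text{for all } j\}$ is reduced, and has $\prod m_j^\flat/\lambda$ branches, on each of which $t$ has order $\lambda$. Our scheme is obtained from $\mathcal O_B[[v]]$ by adjoining the roots $\varepsilon_j^{w(m_j)}=\eta_j\tilde u_j$. This extension is finite and flat of degree $\prod w(m_j)$, and is a homeomorphism on spectra. Both assertions follow. ∎

**4.3. Around curves not containing $L$.** A general point of the variety in Theorem 1.3(a) lies in $\mathcal U$ and meets $L$ in $|\alpha|+|\beta|$ distinct points. So $V=\sigma^{-1}(\Phi)$ is smooth there, by Lemma 2.4. Take $x(o)=0$, and let $c$ be the coordinate of the unassigned point near $o$. Then $c^{w(i)}$ is a local coordinate on $V$, and $H_o$ is defined by $c^i=(c^{w(i)})^{i^\flat}$. This proves Theorem 1.3(a). ∎

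**4.4. Around curves containing $L$.** Let $X=\{G_0=0\}$ be a general member of $V'=V^{d-1,\delta'}(\alpha',\beta')(\Omega')$, and put $X_0=L+X$. The case $d=1$ is immediate, so let $d\ge2$. Write $m_s$ for the order of contact at $s\in X\cap L$.

Choose a set $S$ of unassigned points of $X\cap L$ of type $\beta$. There are $\binom{\beta'}\beta$ choices. Call the points of $\Omega'\cup S$ *old*, and the other points of $X\cap L$ *new*. The new points have type $\gamma$.

*Step 1: a parameter space.* Let $\mathcal P$ be the smooth formal germ with the following coordinates:

- a polynomial $G$ of degree at most $d-1$ near $G_0$, with $G(o)=G_0(o)$;
- a parameter $t$ near 0;
- a number $c_s$ near $x(s)$, for each unassigned point $s$ of $X\cap L$;
- a parameter $\varepsilon_s$ near 0, for each new point $s$.

For $s\in\Omega'$ put $c_s=x(s)$. Over $\mathcal P$ consider the curve
$$F=yG+tB,\qquad B=\prod(x-x(o_{i,j}))^i\prod_{s\in S}(x-c_s)^{m_s}.$$
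At $s\in X\cap L$, put $\xi=x-c_s$ and $m=m_s$. Weierstrass preparation writes $F$ as a unit times $y^2-a(\xi)y+b(\xi)$, with $a^+$ a unit. Setting $y=0$ shows that $b=t\xi^mb^*$ at an old point and $b=tb^*$ at a new point, with $b^*$ a unit. We impose three kinds of conditions.

At an old point we require the quadratic to have a root $\xi^mU$, with $U$ a unit, in the sense that $a=\xi^mU+tb^*/U$. By successive approximation, the $+$ part of this equation determines $U$. What remains is the $m$ equations
$$a^-=(tb^*/U)^-.\tag{4}$$

At a new point we require the quadratic to be the characteristic polynomial of $z^mU\in O_{\varepsilon_s}$. Let $U$ be the unit corresponding to $(a^+,b^*/b^*(0))$ under Lemma 4.1(b). The requirement becomes
$$a^-=(\operatorname{Tr}z^mU)^-,\tag{5}$$
$$\varepsilon_s^{m}=t\,u_s,\qquad\text{where }u_s=b^*(0)/(\operatorname{Nm}U)(0).\tag{6}$$

At each node of $X$ we require the node to persist, which is one equation.

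Let $\mathcal T_S\subset\mathcal P$ be defined by all these equations, and $\mathcal Q\subset\mathcal P$ by all except (6).

*Step 2: $\mathcal Q$ is smooth, and $t$, the $\varepsilon_s$, the $c_s$ and the $u_s$ belong to a system of coordinates on it.* It is enough to check independence of differentials with $t=\varepsilon=0$ and the $c_s$ fixed. Then (4) and (5) reduce to $a^-=0$, which says that $G(x,0)$ vanishes to order $m_s$ at each $s$. These $d-1$ conditions are independent. Together they say that $G=G_0+yG'$ with $\deg G'\le d-2$.

On this locus let $A_s$ be the coefficient of $\xi^{m}$ in $G_0(x,0)$. At a new point the Weierstrass unit has value $G_y(s)$. So $b^*(0)=B(s)/G_y(s)$, and $(\operatorname{Nm}U)(0)=a^+(0)^2=A_s^2/G_y(s)^2$. Therefore
$$u_s=B(s)\,G_y(s)/A_s^2,$$
and $du_s$ is a nonzero multiple of $G'(s)$.

It remains to see that the new points and the nodes of $X$ impose independent conditions on $G'$. There are at most $d-1$ new points, so they impose independent conditions on $G'|_L$. The nodes impose independent conditions on forms of degree $d-3=\deg X-2$, hence on the $G'$ divisible by $y$. This proves the claim.

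Thus Lemma 4.3 applies to $\mathcal T_S$. Its divisor $D=\{t=\varepsilon=0\}$ parametrizes curves of $V'$ together with the coordinates $c_s$ of their unassigned points. By Lemma 2.4, $D$ has degree $w(I^{\beta'})$ over the germ of $V'$. In particular, $\mathcal T_S$ has pure dimension $n$.

The map $\mathcal T_S\to\operatorname{Spec}\widehat{\mathcal O}_{\mathbb P^N,X_0}$ given by $F$ is finite. Indeed, on its closed fibre $t=0$ and $G=G_0$, so the $\varepsilon_s$ and the $c_s-x(s)$ are nilpotent there. Since $F(o)=tB(o)$, the hyperplane $H_o$ pulls back to $\{t=0\}$.

*Step 3: every branch of $V$ at $X_0$ is the image of a component of some $\mathcal T_S$.* By finiteness and equality of dimensions, it suffices to lift, after a finite extension, every arc in $V$ through $X_0$ whose generic point lies in $\mathcal U$.

For such an arc the left side of (3) is at most 1, and $l=1$. Hence $\zeta=|\beta|$ and $\Delta=e$. So the unassigned contact points tend to distinct points of $X\setminus\Omega$. By Lemma 3.1(a), these form a set $S$ of type $\beta$, and the two uses of the word "new" agree.

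Over an old point there is no joint. The curve has two smooth sheets there, and the one tending to $X$ carries the contact point, which gives (4). Over a node of $X$ there is no joint either, so the node persists. Over a new point, Lemma 4.2 applies. The element $y=z^mU$ generates the quadratic extension of fraction fields, so its characteristic polynomial is the Weierstrass polynomial of $F$. This gives (5) and (6).

*Step 4: counting.* Put $\lambda=(\operatorname{lcm}\gamma)^\flat$. By Step 3 and Lemma 4.3, the number of branches is at most
$$\binom{\beta'}\beta(I^\gamma)^\flat/\lambda.\tag{7}$$

Let a component $\widetilde\Gamma$ of $\mathcal T_S$ map onto a branch $\Gamma$. We claim that the degree is at least $w(I^\beta)$. By Lemma 2.4, the functions $c_s^{w(m_s)}$, for $s\in S$, are separable over the function field of the relevant component of $V$, and have independent differentials. Both properties persist over the fraction field of $\Gamma$, which is a separable extension because $V$ is excellent. So adjoining the $c_s$ has degree at least $w(I^\beta)$.

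By the projection formula, the multiplicity of $\Gamma\cdot H_o$ along $V'$ is therefore at most
$$\lambda\,w(I^\gamma)\cdot\frac{w(I^{\beta'})}{w(I^\beta)}=\lambda\,w(I^\gamma)^2.\tag{8}$$
The product of (7) and (8) is $\binom{\beta'}\beta I^\gamma w(I^\gamma)$. The varieties in Theorem 1.2 have no common component, since a general member determines all the discrete data. So this product is exactly the multiplicity of $V\cdot H_o$ along $V'$. Hence (7) is attained, and (8) is attained on every branch. This proves Theorem 1.3(b). ∎

## 5. Geometry in codimension one, and irreducibility

We follow the strategy of [DM]: connectedness is preserved by specialization, and local information upgrades it to irreducibility. Severi varieties are very singular, but it will be enough to understand them in codimension one. Over $\mathbb C$ and without tangency conditions, that geometry was studied in [DH].

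**5.1. A bound for the ramification.** Let $X$ be integral, with $X\cap L\subset L(k_0)$, and unibranch at these points. Let $f:C\to\mathbb P^2$ be its normalization, and put $H=f^*L=\sum m_qq$. Let $\mathcal R=\sum r_qq$ be the divisor of zeros of $df$, and $r(X)$ its degree. An ordinary cusp has $r_q=1$ if $p\ne2$, and $r_q=2$ if $p=2$. The Gauss map is given by sections of
$$\mathcal G=\omega_C(2H-\mathcal R).$$

**Proposition 5.1.** *If $c(X/k_0)\le1$, then $r(X)\le4$. If moreover $X$ is singular at a point of $L$, then $r(X)\le2$.*

We first describe the deformations of $f$ that preserve the orders of the contact points and their images. Let $E\subset f^*T_{\mathbb P^2}$ consist of the vector fields whose $x$- and $y$-components vanish at each contact point $q$ to orders at least 1 and $m_q$. Deformations and obstructions lie in $H^0$ and $H^1$ of
$$\mathcal N=E/T_C(-\textstyle\sum q).$$
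We have $\chi(\mathcal N)=2d+g-1$. Since $E\supset f^*T_{\mathbb P^2}(-H)$, the quotient of $\mathcal N$ by its torsion contains $\mathcal G$. So if $H^1(\mathcal G)=0$, the deformation space is smooth of dimension $2d+g-1$, over $k$ and also over $R$.

Take the coordinates $x,y$ to be defined over $k_0$. At an unramified contact point $q$ with $p\mid m_q$, the form $dy/y$ is regular. Put $\theta(q)=\frac{dy}{y\,dx}(q)$. Call a point of $C$ *bad* over $k_0$ if it is a ramification point, or if it is such a contact point and $\theta(q)\in k_0$.

**Lemma 5.2.** *If $c(X/k_0)=0$, there are no bad points. If $c(X/k_0)=1$ and $q\neq q'$ are bad, then $H^1(\mathcal G(-2q-2q'))\ne0$. In that case $2d-r(X)\le4$.*

*Proof.* Assume $c\le1$. Each bad point $q$ gives an equation on the deformation space. Let $z$ be a coordinate at $q$.

- At a ramified contact point, the equation is $(dx/dz)(q)=0$.
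- At an unramified contact point, it says that $\theta$ is constant.
- Away from $L$ the point is an ordinary cusp, by Lemma 2.3, say $(x_1,x_2)=(z^2+\cdots,z^3+\cdots)$. If $p\ne2$, evaluate $dx_2/dz$ at the zero of $dx_1/dz$. If $p=2$, both derivatives are series in $z^2$, and we evaluate $dx_1/dz$ at the zero of $dx_2/dz$ in that variable.

In each case the differential of the equation is induced by a nonzero functional on $\mathcal N/\mathfrak m_q^2\mathcal N$.

Let $T$ be a reduced divisor of bad points with $H^1(\mathcal G(-2T))=0$. Then $H^0(\mathcal N)$ surjects onto $\bigoplus_{q\in T}\mathcal N/\mathfrak m_q^2\mathcal N$, so the equations define a smooth subspace of codimension $\deg T$. They vanish on the germ of the $k_0$-variety of which $f$ is a general point. Hence $c\ge\deg T$.

This gives the assertion for $c=1$. If $c=0$, then $\mathcal R=0$ by Lemma 2.3. A bad point $q$ would force $d\ge2$, and then $H^1(\mathcal G(-2q))=0$, a contradiction. ∎

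**Lemma 5.3.** *In the setting of 3.1, let $A=k[[\tau]]$, and suppose that each component of $Y\sqcup\Lambda$ is birational onto its image.*

*a. The ramification of $X_\eta$ tending to a point $q$ outside the joints has degree at most $r_q$. That tending to a joint $J$ has degree at most $2\Delta_J+\sum r_q$, summed over the branches of $J$.*

*b. Suppose that $Z\subset L(k_0)$, and that $l=1$ or $\Delta=e$. If a ramification point tends to a node as in Lemma 4.2, then $p\mid m$, and the corresponding point $q\in Y$ has $\theta(q)\in k_1$.*

*Proof.* (a) The differential of a general affine function on the plane vanishes to order exactly $r_q$ on each branch concerned. View it as a section of $\omega_{\mathcal C/A}$. The number of its zeros on the generic fibre that tend to $q$ is $r_q$. The number that tend to $J$ is
$$\deg\omega|_J+\sum(r_q+1)=(2p_a(J)-2+\nu_J)+\sum(r_q+1)=2\Delta_J+\sum r_q.$$

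(b) In the coordinates of Lemma 4.2,
$$dx=(z-z')\frac{dz}z,\qquad\frac{dy}y=\Bigl(m+\frac{zU_z-z'U_{z'}}U\Bigr)\frac{dz}z.$$
A common zero on the generic fibre has $z=z'\ne0$. So $p\mid m$, and $U_z/U=U_{z'}/U$ at the closed point. The left side of this equation is $\theta(q)$. The right side is the logarithmic derivative, at the new point, of the leading coefficient $\rho$ of $y$ along the component of $\Lambda$.

The zeros and poles of the rational function $\rho$ lie in $Z\cup(X\cap L)\cup\{\infty\}$. If $l=1$, this follows from the equation $yG+tB=0$. If $\Delta=e$, it holds because all joints lie over new points. Hence $d\rho/\rho$ is defined over $k_1$, and $\theta(q)\in k_1$. ∎

*Proof of Proposition 5.1.* We use induction on $d$, and may assume that $d\ge3$ and $c=1$. Let $W\subset\mathbb P^N$ be the $k_0$-variety of which the given curve is a general point. It has dimension $2d+g-2$. Choose $o\in L(k_0)$ not on the curve, and a general point $X_0$ of $W\cap H_o$. All members of $W$ not containing $L$ cut the same divisor on it, so $X_0\supset L$.

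Take an arc in $W$ through $X_0$ whose generic point $X_\eta$ has the same genus, ramification and branches along $L$ as the given curve. From now on we use the notation of 3.1. The left side of (3) is 2, and $l\ge1$. So $\mu\le1$, and either $l=1$, or $l=\chi(\mathcal O_\Lambda)=2$ and $\Delta=e$. Thus Lemma 5.3 applies.

*Case 1: all the $X_i$ have defect zero over $k_1$.* Then $Y$ is immersed, and $\Delta-e\le1$. All joints but at most one are nodes as in Lemma 4.2. No ramification tends to these, by Lemmas 5.2 and 5.3(b). (The defect zero case of Lemma 5.2 does not use the unibranch hypothesis.) The remaining joint has $\Delta_J\le2$. Hence $r(X_\eta)\le4$.

*Case 2: one component $X_1$, of degree $d_1<d$, has defect one.* Then the other components have defect zero, $l=1$ and $\Delta=e$. By Lemma 3.1(a), $X$ is unibranch at each point of $L$, so the induction hypothesis applies to $X_1$. Lemmas 5.2 and 5.3 give
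$$r(X_\eta)\le r(X_1)+2\,\#\{\text{bad points of }X_1\text{ over }L\},\tag{9}$$
where "bad" refers to $k_1$.

If $X_1$ has at most one bad point, then $r(X_1)\le2$, by Lemma 2.3(b) or by induction. So (9) is at most 4. The same holds if $d_1\le3$, since $X_1$ then has at most one singular point and at most one contact of order greater than one.

Otherwise Lemma 5.2 gives $2d_1-4\le r(X_1)\le4$, so $d_1=r(X_1)=4$. By induction $X_1$ is smooth along $L$, and its singular branches are ordinary cusps. A quartic has at most three cusps. Hence $p=2$, there are two cusps, and the genus is 0 or 1. We show that no bad point lies over $L$, so that (9) is again at most 4.

- In genus 1, $\deg\mathcal G=4$. Lemma 5.2 gives $\mathcal G\cong\mathcal O(2q+2q')$ for every pair of bad points. Three bad points would give two distinct nonzero 2-torsion points, which is impossible in characteristic 2.
- In genus 0, $\deg\mathcal G=2$. The Gauss map is inseparable in characteristic 2, because second derivatives vanish. So its image is a line, and all tangents pass through one point $O$. Projection from $O$ coincides with the Gauss map and has degree 2, so $O$ is a double point of $X_1$. Hence $O\notin L$, and $L$ is not tangent to $X_1$.

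Finally, suppose that $X_\eta$ is singular at a point of $L$. By Lemma 2.3(b), this is its only ramification point, and its limit lies over $Z$. If the limit is in a joint $J$, then $\Delta_J\le\Delta-e\le1$ and we are in Case 1. If not, it is an unramified point or a point of $X_1$ over $L$. In either situation, Lemma 5.3(a) and the induction hypothesis give $r(X_\eta)\le2$. ∎

**5.2. Branches in codimension one.** Now let $\beta=0$, so that $n=2d+g-1$. The curves not containing $L$ that cut the prescribed divisor on it form an affine space $\mathbb A=\{B+yG\}$. With $R$ and $K$ as in 3.2, let $\mathcal W\subset\mathbb A_R$ be the closure of the part of $V_{d,\delta}(\alpha,0)_K$ lying in $\mathbb A_K$.

The special fibre of $\mathcal W$ has support $V_{d,\delta}(\alpha,0)(\Omega)\cap\mathbb A$. Indeed, in the proof of Proposition 3.2 the family $\mathcal C$ is smooth, so the two fibres have the same number of components.

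**Lemma 5.4.** *Let $\Omega$ be defined over the small field $k_0$, and let $X_0\in\mathcal W(k)$ satisfy $\dim(X_0/k_0)\ge n-1$. Then every formal branch of $\mathcal W$ at $X_0$ has irreducible special fibre.*

*Proof.* Consider arcs through $X_0$, finite over $R$, whose generic point lies in $\mathcal U$. In (3) we have $l=e=\zeta=0$, so
$$\Delta+\mu+\sum c(X_i/k_0)\le1.$$
Since $C_0$ is connected, $\mu=1$ would force $\Delta\geq1$. So $\mu=0$. If $\Delta=1$, then $Y$ is immersed, and the joint is a node by Lemma 3.1(b). In particular, only finitely many limit maps $f_0$ occur.

For each $f_0$ we construct a germ $\mathcal T$, flat over $R$, through which the corresponding arcs factor. Each component of $\mathcal T$ will have irreducible special fibre, and its generic point will be a map from a smooth curve with the prescribed contacts.

*The curve $C_0$ is smooth.* By Proposition 5.1, $r(X_0)<2d$; for $d\le2$ there is no ramification at all. So $H^1(\mathcal G)=0$. We take for $\mathcal T$ the deformation space of 5.1, which is smooth over $R$.

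*The curve $C_0$ has one node.* Let $q',q''\in Y$ be its branches, and $m',m''$ their orders of contact with $L$. These are both zero if the node does not lie over $L$. By Lemma 3.1(a), the contacts away from the node are the prescribed ones. Let $\mathcal D$ be the space of deformations of $f_0$ over $R$ that preserve those contacts. At the node use Lemma 4.1(a) to write
$$zz'=\varepsilon,\qquad x=c+z+z',\qquad y=\sum_{i\ge0}y_iz^i+\sum_{i>0}y_{-i}z'^{\,i}.$$

Prescribe liftings of $\varepsilon$, $c$ and $y_{-m''},\dots,y_{m'}$ over a small extension. Liftings of the map with these values exist locally, and they form a torsor under $\omega_Y(2H-q'-q'')$. This bundle has no $H^1$, since a component containing both $q'$ and $q''$ has degree at least 3. Hence $\mathcal D$ is smooth over $R$, and the listed functions belong to a system of coordinates. If the node does not lie over $L$, take $\mathcal T=\mathcal D$.

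Otherwise it lies over a point $o'\in\Omega$, of assigned order $m=m'+m''$ by Lemma 3.1(a). Introduce coordinates $(z,z')=(\tau,\tau')$ for the contact point, and put
$$h=\sum_{i\le m'}\binom mi(-\tau)^iz^{m'-i}+u\sum_{i>m'}\binom mi(-1)^i\tau'^{\,m-i}z'^{\,i-m'}.$$
If $\varepsilon=\tau\tau'\neq0$ and $\tau^{m'}=u\tau'^{\,m''}$, then $h=(z-\tau)^m/z^{m''}$.

By successive approximation there is a unique pair, consisting of a unit $U$ of $O_\varepsilon$ and a unit $u$ of the base, such that $y-Uh$ has only terms of index $-m''<i<m'$. Call these coefficients $y_i^*$. Modulo $(\varepsilon,\tau,\tau')$ we have $y_i^*\equiv y_i$ and $u\equiv(-1)^my_{-m''}/y_{m'}$. Define $\mathcal T$ by
$$\varepsilon=\tau\tau',\qquad c+\tau+\tau'=x(o'),\qquad y_i^*=0,\qquad\tau^{m'}=u\tau'^{\,m''}.$$

Our arcs factor through $\mathcal T$. Indeed, on such an arc the quotient of $y$ by $(z-\tau)^m/z^{m''}$ has divisor supported on the second branch, and it restricts to a unit on the first. So it is a unit. Since $y$ does not vanish identically on the second branch, $\tau^{m'}/\tau'^{\,m''}$ is a unit as well.

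All the equations but the last define a smooth $R$-scheme on which $\tau,\tau',u$ are among the coordinates. With $\nu=\gcd(m',m'')^\flat$, the last equation splits into the $\nu$ factors
$$\tau^{m'/\nu}-\omega\,u^{1/\nu}\tau'^{\,m''/\nu},\qquad\omega^\nu=1.$$
These are pairwise coprime on the special fibre, which has exactly $\nu$ components by Lemma 4.3. So each component of $\mathcal T$ has irreducible special fibre. This completes the construction.

In every case, passing to the image curve is a finite map from $\mathcal T$ to the germ of $\mathcal W$. Finiteness holds because $X_0$ is the birational image of only finitely many genus $g$ maps with at most one node. The images of the $\mathcal T$ contain all the arcs considered, so they cover the germ. Each branch is therefore the image of a component of some $\mathcal T$, and its special fibre is the image of an irreducible set. ∎

**5.3. Proof of Theorem 1.4.** Suppose first that $\beta=0$. We may assume that $d\ge2$ and that the variety is nonempty. The Main Theorem of [Z] states that $V_{d,\delta}(\alpha,\beta)(\Omega)$ is irreducible over $\mathbb C$ for general $\Omega$. So $\mathcal W$ is integral, of dimension $n+1$.

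Rescaling the homogeneous coordinate $y$ gives an action of $\mathbb G_m$ on $\mathbb A_R$. It preserves $\mathcal W$ and contracts $\mathbb A_R$ to the vertex $G=0$. The normalization $\widetilde{\mathcal W}$ is thus the spectrum of a nonnegatively graded ring. The degree zero part is a domain finite over $R$, hence local. So there is a unique closed point over the vertex, and it lies on every component of the special fibre. The completed local ring there is a domain, by normality and excellence.

We use Grothendieck's connectedness theorem [G, XIII.2.1] in the following form. A hypersurface in the spectrum of a complete local domain of dimension $n+1$ cannot be disconnected by removing a closed subset of dimension less than $n-1$.

Suppose that the special fibre of $\mathcal W$ is reducible. Group the components of the special fibre of $\widetilde{\mathcal W}$ according to their images in $\mathcal W$. By the connectedness theorem, two components with different images meet in dimension at least $n-1$. Choose a point of their intersection whose image $X_0$ has $\dim(X_0/k_0)\ge n-1$. This point determines a formal branch of $\mathcal W$ at $X_0$ with reducible special fibre, contrary to Lemma 5.4. The theorem follows for $\beta=0$.

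For arbitrary $\beta$, fix a collection $\Omega''$ of $|\beta|$ points of $L$ that are independent and generic over $k_0$. By Proposition 2.1, every component of $V_{d,\delta}(\alpha,\beta)(\Omega)$ has a general member whose unassigned points are $\Omega''$. All these members lie in $V_{d,\delta}(\alpha+\beta,0)(\Omega\cup\Omega'')$. That variety is irreducible, so it is contained in a single component. Since a general member of a component lies on no other, there is only one component. ∎

## References

[AO] D. Abramovich and F. Oort, *Stable maps and Hurwitz schemes in mixed characteristics*, Contemp. Math. 276 (2001).

[CH] L. Caporaso and J. Harris, *Counting plane curves of any genus*, Invent. Math. 131 (1998), 345–392.

[CHT1] K. Christ, X. He and I. Tyomkin, *On the Severi problem in arbitrary characteristic*, Publ. Math. IHÉS 137 (2023), 1–45.

[CHT2] K. Christ, X. He and I. Tyomkin, *Degeneration of curves on some polarized toric surfaces*, arXiv:2012.06766.

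[CHT3] K. Christ, X. He and I. Tyomkin, *The irreducibility of Hurwitz spaces and Severi varieties on toric surfaces*, arXiv:2501.16238.

[DH] S. Diaz and J. Harris, *Geometry of the Severi variety*, Trans. Amer. Math. Soc. 309 (1988), 1–34.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[GM] A. Gathmann and H. Markwig, *The Caporaso–Harris formula and plane relative Gromov–Witten invariants in tropical geometry*, Math. Ann. 338 (2007).

[H] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986), 445–461.

[L] J. Li, *Stable morphisms to singular schemes and relative stable morphisms*, J. Differential Geom. 57 (2001).

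[M] G. Mikhalkin, *Quantum indices and refined enumeration of real plane curves*, Acta Math. 219 (2017).

[R] Z. Ran, *Enumerative geometry of singular plane curves*, Invent. Math. 97 (1989), 447–465.

[T] I. Tyomkin, *On Zariski's theorem in positive characteristic*, J. Eur. Math. Soc. 15 (2013), 1783–1803.

[V] R. Vakil, *Counting curves on rational surfaces*, Manuscripta Math. 102 (2000).

[Z] A. Zahariuc, *The irreducibility of the generalized Severi varieties*, Proc. London Math. Soc. 119 (2019); arXiv:1711.09324.
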